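\documentclass[10pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defin}[thm]{Definition}
\numberwithin{equation}{section}

\newenvironment{note}[1][Note.]{\begin{trivlist}
\item[\hskip \labelsep {\bfseries #1}]}{\end{trivlist}}

\newcommand{\rr}{\mathbb{R}}
\newcommand{\cc}{\mathbb{C}}
\newcommand{\zz}{\mathbb{Z}}
\newcommand{\wh}{\widehat}
\newcommand{\ff}{\mathcal{F}}
\newcommand{\jap}[1]{\langle #1\rangle}
\newcommand{\dbar}{\overline{\partial}}
\newcommand{\trace}{\operatorname{trace}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}
\title{Optimal remainders for the symbol of a function of an operator}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the error in Gracia--Saz's graph formula for the Weyl symbol of $f(\wh A)$. For an elliptic symbol $A$ and a function $f$ in arbitrary Denjoy--Carleman classes, we bound the terms and the remainder at every order, and we show that three families of graphs are extremal. For Gevrey classes of orders $s$ and $\sigma$ the error is $O(\exp(-c\hbar^{-1/\kappa}))$, where $\kappa=\max\{2s-1,\,s+\sigma-1,\,(3\sigma-1)/2\}$. For $f\in C^r$ and compact energy shells in $N$ degrees of freedom it is $O(\hbar^{\min(2r/3,\,r-N)})$, and a version with connected graphs reduces it to $O(\hbar^{r-N})$. All these exponents are optimal.
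\end{abstract}

\section{Introduction.}

This paper measures how well the graph formula for the symbol of a function of an operator approximates the true symbol. Let $\wh A$ be a self-adjoint operator on $L^2(\rr^N)$ with Weyl symbol $A$, and call $B$ the symbol of $f(\wh A)$. The main result of Gracia--Saz \cite{GS} is the identity of formal power series
\begin{equation}\label{eq:GS}
B=\sum_{\Gamma}\left(\frac{i\hbar}{2}\right)^{E}\frac{c_\Gamma}{S_\Gamma}\,
\lambda_\Gamma(A)\,\frac{f^{(V)}(A)}{V!}\;=:\;\sum_{E=0}^\infty\hbar^E B_E ,
\end{equation}
in which $\Gamma$ has $V$ vertices, none of them isolated, and $E$ edges (see \S\ref{sec:gra}). Write $B^{(K)}=\sum_{E<K}\hbar^EB_E$. Suppose that $A$ is elliptic and that the derivatives of order $n$ of $A$ and $f$ grow at most like $n!\,a_n$ and $n!\,b_n$, where $a$ and $b$ are any nondecreasing log-convex sequences (see \S\ref{sec:bac}). We will prove that, for all $K\ge1$ and with a fixed shift $\nu$,
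\begin{equation}\label{eq:intro}
\|B-B^{(K)}\|_\infty\le C^K K!\,\omega_{K+\nu}\,\hbar^K,
\qquad \omega_n:=a_n^2+a_nb_{n+1}+b_{3n/2}.
\end{equation}
The three summands come from three graphs: two vertices joined by many edges, a star, and a disjoint union of paths with two edges. For every $a$ and $b$, the optimal bound for $B_E$ is $C^EE!\,\omega_E$.

In particular, for Gevrey data of orders $s,\sigma\geq1$, optimal truncation leaves an error $O(\exp(-c\hbar^{-1/\kappa}))$ with
\begin{equation}\label{eq:kappa}
\kappa=\max\Big\{2s-1,\;s+\sigma-1,\;\frac{3\sigma-1}{2}\Big\}.
\end{equation}
When $\kappa>1$, no method of summing \eqref{eq:GS} achieves a smaller index.

At the other end of the scale, take $f\in C^r$ and assume that the energy shells are compact. Then the optimal error is $\hbar^{\min(2r/3,\,r-N)}$. It follows that \eqref{eq:GS} is asymptotic for functions varying on the scale $\hbar^\delta$ when $\delta<2/3$, and this fails at $\delta=2/3$. If instead we exponentiate finitely many connected graphs, the error becomes $O(\hbar^{r-N})$ and every $\delta<1$ is allowed. No formula which is local in $A$ does better.

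A formal expansion in connected graphs had been found by Osborn and Molzahn \cite{OM}. The theorem of Helffer and Robert (\cite{HR}, \cite[Ch.~8]{DS}) gives $B-B^{(K)}=O(\hbar^K)$ for a fixed smooth $f$, with no control of the constant. K\"uster \cite{Ku} extended that calculus to $\delta<1/2$. Factorial bounds for analytic and Gevrey parametrices go back to Boutet de Monvel and Kr\'ee \cite{BK}, and our upper bound for $s=\sigma=1$ is the one their calculus suggests. For a single Moyal product, the index $2s-1$ is that of Gevrey stationary phase \cite{HLSZ}, and the divergence for analytic symbols is studied in \cite{GGS,LSS}. The scale $\hbar^{2/3}$ is that of the Airy asymptotics of Berry \cite{Be} and of Hanin and Zelditch \cite{HZ}, and the inequality $V\le 3E/2$ behind it is noted in \cite{GS}. We know of no earlier result that gives the joint dependence on $a$ and $b$, the index \eqref{eq:kappa}, or the exponents for $C^r$ functions.

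The paper is arranged as follows. We collect standard facts in \S\ref{sec:bac} and solve an extremal problem for graphs in \S\ref{sec:gra}. In \S\ref{sec:main} we prove \eqref{eq:intro} and the matching lower bound. In \S\ref{sec:sum} we discuss summation methods. Functions of finite smoothness are treated in \S\ref{sec:fin}, and the harmonic oscillator shows in \S\ref{sec:quad} that those estimates are optimal.

\section{Background.}\label{sec:bac}

\subsection{Symbols and weights.}

We write $z=(x,p)$ and $\jap{z}=(1+|z|^2)^{1/2}$. An \emph{order function} is a positive function with $m(z)\le C\jap{z-z'}^{C}m(z')$. The class $S(m)$ consists of the functions all of whose derivatives are $O(m)$. We fix an order function $m\ge1$.

\begin{defin}
A \emph{weight} is a sequence $1=a_0\le a_1\le\cdots$ such that $a_n^2\le a_{n-1}a_{n+1}$. For non-integer indices we interpolate $\log a_n$ linearly.
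\end{defin}

Let $a,b$ be weights and let $L\geq 1$, $\mu>0$. The symbol $A$ is real, does not depend on $\hbar$, and satisfies
\begin{equation}\label{eq:HA}
|A+i|\ge m/L,\qquad |\partial^\alpha A|\le L^{n+1}\,n!\,a_n\,m\quad\text{for }|\alpha|=n\ge0 .
\end{equation}
On an open interval $I$ containing the closure of the range of $A$, the function $f$ satisfies
\begin{equation}\label{eq:Hf}
|f^{(n)}(y)|\le L^{n+1}\,n!\,b_n\,\jap{y}^{-n-\mu}\quad\text{for }n\ge 0.
\end{equation}
Every real $A\in S(m)$ with $A+i$ elliptic and every Schwartz function $f$ satisfy these conditions for some weights. If $A$ is bounded, we may take $I$ bounded and ignore the powers of $\jap y$. The \emph{Gevrey} case is $a_n=n!^{s-1}$, $b_n=n!^{\sigma-1}$ with $s,\sigma\ge1$.

Constants $C,c>0$ may depend on $N,m,L,\mu,I,a,b$. Until \S\ref{sec:fin} they do not depend on the order of an expansion. We always take $0<\hbar\le\hbar_0$ with $\hbar_0$ small.

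There is $M_0=M_0(N)$ such that, for $G\in S(1)$,
\begin{equation}\label{eq:CV}
\|\wh G\|\le C\|G\|_{C^{M_0}},\qquad
\|G\|_\infty\le C\sum_{|\gamma|\le M_0}\|\wh{\partial^\gamma G}\|.
\end{equation}
These are the estimates of Calder\'on--Vaillancourt and Beals \cite[Ch.~4 and 8]{Zw}. If $\wh G$ is of trace class, the formula for the symbol in terms of the kernel reads
\begin{equation}\label{eq:refl}
G(z)=2^N\trace(\wh G\,\Pi_z),
\end{equation}
where $\Pi_0u(x)=u(-x)$ and $\Pi_z$ is conjugate to $\Pi_0$ by a phase space translation.

\subsection{The remainder of the Moyal product.}

The Moyal product is continuous from $S(m_1)\times S(m_2)$ to $S(m_1m_2)$, uniformly for $0\le\hbar\le1$ \cite[Ch.~7]{DS}. The $k$-th derivative of $F\star G$ with respect to $\hbar$ is $(i/2)^k$ times a signed sum of $(2N)^k$ products $\partial^\alpha F\star\partial^\beta G$ with $|\alpha|=|\beta|=k$. Let $\mathcal T_k(F,G)$ be $F\star G$ minus the terms of order less than $k$ in Moyal's series. By Taylor's formula, for each $M$ there is $\nu_1\ge1$, depending only on $M$, $N$ and $m$, such that for all $k\geq1$
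\begin{equation}\label{eq:moyal}
\|\mathcal T_k(F,G)\|_{C^M}\le C\,\frac{(N\hbar)^k}{k!}
\max_{|\alpha|\le k+\nu_1}\|m^{-1}\partial^\alpha F\|_\infty
\max_{|\beta|\le k+\nu_1}\|m\,\partial^\beta G\|_\infty .
\end{equation}

\subsection{The resolvent and the spectral theorem.}

We use the following standard consequences of ellipticity \cite[Ch.~7 and 8]{DS}. The operator $\wh A$ is essentially self-adjoint. The symbol of $(\wh A+i)^{-1}$ is bounded in $S(1/m)$. For $\zeta\notin\rr$, the symbol $R_\zeta$ of $(\zeta-\wh A)^{-1}$ belongs to $S(1)$. Finally, fix a closed interval $I'\subset I$ whose interior contains the closure of the range of $A$; then the spectrum lies in $I'$ for small $\hbar$.

Put $\rho=\jap\zeta/|\im\zeta|\ge1$. Since $|y+i|\le3\rho|\zeta-y|$ for real $y$, we have
\begin{equation}\label{eq:rho}
m\le 3L\rho\,|\zeta-A|,\qquad \|\wh{\partial^\gamma A}\,\wh{R_\zeta}\|\le C_\gamma\,\rho .
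\end{equation}
Iterating $\partial R_\zeta=R_\zeta\star\partial A\star R_\zeta$ gives $\|\wh{\partial^\gamma R_\zeta}\|\le C_\gamma\jap\zeta^{-1}\rho^{|\gamma|+1}$. By \eqref{eq:CV} and the continuity of $\star$, there is $M=M(N)$ such that
\begin{equation}\label{eq:res}
\|R_\zeta\star G\|_\infty+\|\wh{R_\zeta}\,\wh G\|\le C\jap\zeta^{-1}\rho^{M}\|G\|_{C^M}
\quad\text{for }G\in S(1).
\end{equation}
We fix this $M$ and the corresponding $\nu_1$ in \eqref{eq:moyal}.

We also need an almost analytic extension adapted to $b$. The idea is Dyn'kin's \cite{Dy}; the version below is proved in Appendix \ref{sec:app}.

\begin{lem}\label{lem:ext}
For every $n\ge1$ there is $\tilde f\in C^1(\cc)$, equal to $f$ on $I'$ and tending to zero at infinity, such that
\[
|\dbar\tilde f(\zeta)|\le C^n\,b_{j+1}\,\rho^{-j}\jap\zeta^{-1-\mu}\quad\text{for all }0\le j\le n .
\]
\end{lem}

The Cauchy--Pompeiu formula and the spectral theorem then give the Helffer--Sj\"ostrand formulas
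\begin{equation}\label{eq:HS}
f(\wh A)=-\frac1\pi\int_\cc\dbar\tilde f\;\wh{R_\zeta}\,d^2\zeta,\qquad
\frac{f^{(V)}(y)}{V!}=-\frac1\pi\int_\cc\frac{\dbar\tilde f}{(\zeta-y)^{V+1}}\,d^2\zeta
\end{equation}
for $y\in I'$ and $V<n$.

\section{Graphs and their degrees.}\label{sec:gra}

We keep the conventions of \cite{GS}. Graphs may have multiple edges but no self--edges, and they are \emph{reduced} when no vertex is isolated. In a \emph{labeled} graph the vertices and the edges are numbered, and each edge points to its larger endpoint. To form $\lambda_\Gamma(A)$, put a copy of $A$ at each vertex, let each edge act on its endpoints by $\sum_j(\partial_{x_j}\otimes\partial_{p_j}-\partial_{p_j}\otimes\partial_{x_j})$, and multiply. The integer $S_\Gamma$ counts the relabelings of vertices and edges that fix $\Gamma$. The integer $c_\Gamma$ counts the $V!$ relabelings of the vertices, with a factor $-1$ for each reversed edge. Equivalently,
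\begin{equation}\label{eq:c}
\frac{c_\Gamma}{V!}=\int_{[0,1]^V}\prod_{\text{edges }j\to k}\operatorname{sgn}(t_k-t_j)\,dt .
\end{equation}
With sums over reduced graphs having $E$ edges and $V$ vertices, set
\begin{equation}\label{eq:P}
P_{E,V}=\Big(\frac i2\Big)^E\sum_{\text{unlabeled}}\frac{c_\Gamma}{S_\Gamma}\lambda_\Gamma(A)
=\frac1{E!}\Big(\frac i2\Big)^E\sum_{\text{labeled}}\lambda_\Gamma(A).
\end{equation}
Then $B_E=B_E[f]=\sum_VP_{E,V}f^{(V)}(A)/V!$. The two sums agree separately for each unlabeled graph \cite[\S4.3]{GS}. If a component has an odd number of edges, the substitution $t\mapsto1-t$ on that component shows that $c_\Gamma=0$. We discard these graphs from both sums. In particular $B_E=0$ for odd $E$.

\begin{defin}
A possibly empty list $(d_1,\dots,d_V)$ of positive integers is \emph{$n$-admissible} if its sum is at most $2n$, each entry is at most $n$, and at most $n$ entries are equal to $1$.
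\end{defin}

Adding the first and third conditions gives $V\le3n/2$. Raising an entry by one, or appending a $1$, turns an $n$-admissible list into an $(n+1)$-admissible one. The degrees of a graph retained in \eqref{eq:P} form an $E$-admissible list, because there are no self--edges and no edge joins two vertices of degree one.

\begin{lem}\label{lem:list}
For $n\geq1$, every $n$-admissible list satisfies $b_V\prod_ia_{d_i}\le C^n\omega_n$.
\end{lem}

\begin{proof}
We may assume $n\ge3$. If two entries satisfy $2<d\le d'<n$, replace them by $d-1$ and $d'+1$. This preserves $V$ and admissibility, and by log-convexity it does not decrease the product. The sum of the squares increases, so eventually at most one entry lies strictly between $2$ and $n$. The entries $1$ and $2$ contribute at most $a_2^{2n}$.

Suppose that one entry equals $n$. The others add up to at most $n$. Let $d$ be the largest of them, or $d=1$ if there are none. All further entries are at most $2$, and $V\le n+2-d$. By log-convexity in $d\in[1,n]$,
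\[
a_n\,a_d\,b_{n+2-d}\le\max\{a_1a_nb_{n+1},\;a_n^2b_2\}.
\]

Suppose that no entry equals $n$. If all are at most $2$, use $V\le3n/2$. Otherwise exactly one entry $d$ exceeds $2$, and $2(V-1)\le(2n-d)+n$. By log-convexity in $d\in[2,n]$,
\[
a_d\,b_{1+(3n-d)/2}\le\max\{a_2b_{3n/2},\;a_nb_{n+1}\}.\qedhere
\]
\end{proof}

\section{Main results and estimates.}\label{sec:main}

\begin{thm}\label{thm:main}
Let $a,b$ be any weights and $\omega_n=a_n^2+a_nb_{n+1}+b_{3n/2}$.
\begin{enumerate}
\item[(i)] If \eqref{eq:HA} and \eqref{eq:Hf} hold, then $\|B_E\|_\infty\le C^EE!\,\omega_E$ for all $E\ge1$.
\item[(ii)] Under the same hypotheses, for all $K\ge1$ and $0<\hbar\le\hbar_0$,
\[
\|B-B^{(K)}\|_\infty+\|f(\wh A)-\wh{B^{(K)}}\|\le C^KK!\,\omega_{K+\nu}\,\hbar^K ,
\]
where $\nu$ depends only on $N$ and $m$.
\item[(iii)] For every $N\geq1$ there are $A$ and $f$ satisfying the hypotheses, with $m=1$, such that $|B_E(0)|\ge c^EE!\,\omega_E$ for infinitely many $E$.
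\end{enumerate}
\end{thm}

Suppose that the two classes are stable under differentiation, that is, $a_{n+1}\le C^{n+1}a_n$ and $b_{n+1}\le C^{n+1}b_n$. Then $\omega_{K+\nu}\le C^K\omega_K$, so (ii) holds with $\nu=0$. Since $\hbar^{-K}(B-B^{(K)})\to B_K$, part (iii) shows that (ii) is then optimal up to the value of $C$. For faster growing weights we do not claim that the shift is optimal.

\begin{cor}\label{cor:gev}
In the Gevrey case the remainder in (ii) is at most $C^KK!^{\kappa}\hbar^K$, with $\kappa$ as in \eqref{eq:kappa}. For no $s,\sigma\ge1$ can $\kappa$ be lowered. If $K$ is the integer part of $(eC\hbar)^{-1/\kappa}$, the remainder is $O(\exp(-c\hbar^{-1/\kappa}))$.
\end{cor}

\begin{proof}
By Stirling's formula $K!\,\omega_K$ and $K!^\kappa$ agree up to a factor $C^K$. For the stated $K$ we have $(CK^\kappa\hbar)^K\le e^{-K}$.
\end{proof}

\subsection{The size of the terms.}

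Listing the endpoints of the edges in order shows that there are at most $(2E)!/\prod d_i!$ labeled graphs with degrees $(d_1,\dots,d_V)$. There are at most $4^E$ lists with sum $2E$. Each $\lambda_\Gamma(A)$ is a signed sum of $(2N)^E$ products of derivatives, and $(2E)!/E!\le4^EE!$. Hence $P_{E,V}$ is a linear combination of products
\begin{equation}\label{eq:prod}
\prod_{i=1}^V\frac{\partial^{\alpha_i}A}{d_i!},\qquad|\alpha_i|=d_i,
\end{equation}
whose lists are $E$-admissible with sum $2E$. The moduli of the coefficients, summed also over $V$, add up to at most $C^EE!$.

By \eqref{eq:HA}, the product \eqref{eq:prod} is bounded by $C^Em^V\prod a_{d_i}$. By \eqref{eq:Hf} and ellipticity, $|f^{(V)}(A)|/V!\le C^Eb_Vm^{-V}$. Part (i) now follows from Lemma \ref{lem:list}.

\subsection{The size of the remainder.}

Let $R_{\zeta,E}=\sum_VP_{E,V}(\zeta-A)^{-V-1}$. As formal series,
\begin{equation}\label{eq:formal}
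(\zeta-A)\star\sum_E\hbar^ER_{\zeta,E}=1 .
\end{equation}
Indeed, \eqref{eq:GS} is an algebraic identity when $f$ is a polynomial \cite[\S4.1--4.3]{GS}. Thus $A\star\sum\hbar^EB_E[f]=\sum\hbar^EB_E[yf]$ for polynomials. At a given point and order both sides involve only a finite jet of $f$, so the identity holds for all smooth $f$. Taking $f=(\zeta-y)^{-1}$ gives \eqref{eq:formal}.

By a \emph{monomial} with list $(d_1,\dots,d_V)$ we mean \eqref{eq:prod} multiplied by $(\zeta-A)^{-V-1}$. If the list is $n$-admissible, then \eqref{eq:HA} and \eqref{eq:rho} bound the monomial by
\begin{equation}\label{eq:mono}
C^{n+1}\,m^{-1}\rho^{V+1}\prod_ia_{d_i}.
\end{equation}

\begin{lem}\label{lem:der}
Let $n=E+|\beta|$. Then $\partial^\beta R_{\zeta,E}$ is a linear combination of monomials whose lists are $n$-admissible with sum $2E+|\beta|$. The moduli of the coefficients add up to at most $C^nn!$.
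\end{lem}

\begin{proof}
We have just proved the case $\beta=0$. Differentiating a monomial either raises an entry $d_i$, with coefficient $d_i+1$, or appends a $1$, with coefficient $V+1$. For an $n$-admissible list these coefficients add up to at most $6(n+1)$. The lemma follows by induction on $|\beta|$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(ii)]
By \eqref{eq:formal}, the exact Moyal product satisfies
\[
(\zeta-A)\star\sum_{E<K}\hbar^ER_{\zeta,E}=1-e_\zeta,\qquad
e_\zeta:=\sum_{E<K}\hbar^E\,\mathcal T_{K-E}(A,R_{\zeta,E}).
\]
Therefore $R_\zeta-\sum_{E<K}\hbar^ER_{\zeta,E}=R_\zeta\star e_\zeta$.

Let $\Omega_n(\rho)$ be the maximum of $\rho^V\prod a_{d_i}$ over all $n$-admissible lists. Apply \eqref{eq:moyal} with $k=K-E$. The factor coming from $A$, divided by $k!$, is at most $C^Ka_{k+\nu_1}$. The factor coming from $R_{\zeta,E}$ is controlled by Lemma \ref{lem:der} and \eqref{eq:mono}, with $|\beta|\le k+\nu_1$.

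Append the entry $k+\nu_1\ge2$ to each list that occurs. The new list has length $V+1$ and sum $2E+|\beta|+k+\nu_1\le2(K+\nu_1)$. Its entries and its number of ones are at most $K+\nu_1$, so it is $(K+\nu_1)$-admissible. We conclude that
\[
\|e_\zeta\|_{C^M}\le C^KK!\,\hbar^K\,\Omega_{K+\nu_1}(\rho).
\]
Put $n=K+\nu_1+M$. Appending $M$ ones shows that $\rho^M\Omega_{K+\nu_1}\le\Omega_n$. By \eqref{eq:res},
\begin{equation}\label{eq:Re}
\|R_\zeta\star e_\zeta\|_\infty+\|\wh{R_\zeta}\,\wh{e_\zeta}\|\le C^KK!\,\hbar^K\jap\zeta^{-1}\Omega_n(\rho).
\end{equation}

Take $\tilde f$ from Lemma \ref{lem:ext}, with $2n$ in place of $n$. By \eqref{eq:HS},
\[
B-B^{(K)}=-\frac1\pi\int_\cc\dbar\tilde f(\zeta)\;R_\zeta\star e_\zeta\;d^2\zeta .
\]
For each $\zeta$ choose a list attaining $\Omega_n(\rho)$, and use Lemma \ref{lem:ext} with $j$ equal to its length $V$. This gives
\[
|\dbar\tilde f|\,\Omega_n(\rho)\le C^n\jap\zeta^{-1-\mu}\,b_{V+1}\prod_ia_{d_i}\le C^n\jap\zeta^{-1-\mu}\,\omega_{n+1},
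\]
where we appended one more $1$ and used Lemma \ref{lem:list}. Since $\jap\zeta^{-2-\mu}$ is integrable on $\cc$, \eqref{eq:Re} proves (ii) with $\nu=\nu_1+M+1$.
\end{proof}

\subsection{Three extremal graphs.}\label{sec:low}

It is enough to take $N=1$, since a symbol may ignore the other variables. We use a classical construction of Bang \cite{Ba}. Let $\mathsf M_n=n!\,a_n$ and $\xi_k=\mathsf M_{k+1}/\mathsf M_k$. As $\xi_k$ increases, $\mathsf M_k\xi_k^{n-k}\le\mathsf M_n$ for all $k$ and $n$. Hence
\[
h_a(x)=\sum_{k\ge0}2^{-k}\,\mathsf M_k\,\xi_k^{-k}e^{i\xi_kx}
\]
satisfies $|h_a^{(n)}|\le2\mathsf M_n$ and $h_a^{(n)}(0)=i^nv_n$ with $v_n\ge2^{-n}\mathsf M_n$. The function $g=\re(h_a(0)-h_a)$ is even, bounded and nonnegative, and
\begin{equation}\label{eq:g}
g(0)=0,\qquad g^{(n)}(0)=-i^nv_n\quad\text{for even }n\ge2 .
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:main}(iii)]
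Let $f=\re h_b+\im h_b$, so that $|f^{(n)}(0)|\ge2^{-n}n!\,b_n$. For $\varepsilon\in[0,1]^3$ let
\[
A=\varepsilon_1\sin p+\varepsilon_2\,g(x)+\varepsilon_3\,g(p).
\]
The hypotheses hold uniformly in $\varepsilon$, and $A(0)=0$. For $E=2l$, the number $B_E(0)$ is a polynomial $Q_E(\varepsilon)$ of degree at most $3l$.

Expand $\lambda_\Gamma(A)(0)$ by choosing one summand of $A$ at each vertex. In a nonzero term each edge joins a function of $x$ to a function of $p$, and each copy of $g$ has even degree. It follows that each of the monomials below comes from exactly one unlabeled graph:
\[
\begin{array}{|c|c|c|c|}
\hline
\text{monomial}&\Gamma&|c_\Gamma|/V!&S_\Gamma\\ \hline\hline
\varepsilon_2\varepsilon_3&\text{two vertices joined by $E$ edges}&1&2\,E!\\
\varepsilon_1^E\varepsilon_2&\text{a star with $E$ edges}&1/(E+1)&E!\\
\varepsilon_1^E\varepsilon_2^l&\text{$l$ disjoint paths with two edges}&3^{-l}&2^l\,l!\\ \hline
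\end{array}
\]
The third column follows from \eqref{eq:c} and $\int_0^1(1-2t)^Edt=1/(E+1)$. The moduli of the three coefficients are $2^{-E}$ times
\[
\frac{v_E^2\,|f''(0)|}{E!},\qquad\frac{v_E\,|f^{(E+1)}(0)|}{(E+1)!},\qquad\frac{v_2^l\,|f^{(3l)}(0)|}{6^l\,l!}.
\]
Since $(3l)!/l!\ge E!$, the largest of them is at least $c^EE!\,\omega_E$.

It remains to rule out cancellation. The coefficients of a polynomial $Q(t)=q\prod_{j\le n}(t-w_j)$ are bounded by $|q|\prod(1+|w_j|)$. Also $\int_0^1\log\frac{1+|w|}{|t-w|}\,dt\le C$ for all $w\in\cc$. So $\int_0^1\log|Q|\ge\log|q'|-Cn$ for every coefficient $q'$ of $Q$. Applying this in each variable, we see that
\[
F_E(\varepsilon)=\frac1E\log\frac{|Q_E(\varepsilon)|}{E!\,\omega_E}
\quad\text{satisfies}\quad\int_{[0,1]^3}F_E\ge-C .
\]
By (i), $F_E\le C$. Fatou's lemma gives $\limsup_EF_E(\varepsilon)>-\infty$ for almost every $\varepsilon$, and any such $\varepsilon$ proves (iii).
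\end{proof}

\begin{note}
Ellipticity cannot simply be omitted from (ii). Take $A=\frac12(x_1^2+p_1^2-x_2^2-p_2^2)$ and $f(y)=e^{-y^2}$. Then $\wh A=\hbar(\wh n_1-\wh n_2)$ in terms of number operators. For $|q|<1$ the operator $(1-q)^2q^{\wh n_1+\wh n_2}$ has trace one and, by Mehler's formula, a positive Gaussian symbol. Its trace against $f(\wh A)$ is therefore an average of $B$. This trace is $\frac{1-q}{1+q}\sum_{k\in\zz}f(\hbar k)q^{|k|}$. It tends to infinity as $q\to-1$, because $\sum(-1)^kf(\hbar k)>0$ by Poisson summation. So $B$ is not a bounded function for any $\hbar$.
\end{note}

\section{Summation of the series.}\label{sec:sum}

One might hope that some summation method does better than optimal truncation. We show that in general it does not. As before, we may take $N=1$.

\subsection{Gevrey data.}

\begin{thm}\label{thm:flat}
Let $s,\sigma\geq1$ be such that $\kappa>1$. There is a Gevrey pair $(A,f)$ of these orders such that either $A$ or $f$ has zero Taylor series, at $0$ or $A(0)$ respectively, all $B_E(0)$ vanish, and yet $B(0)$ is not $O(\exp(-\hbar^{-1/\kappa'}))$ for any $1<\kappa'<\kappa$.
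\end{thm}

Replacing the flat function by zero gives a pair with the same Taylor series and $B=0$. Thus no procedure that uses only these Taylor series improves the index in Corollary \ref{cor:gev}.

\begin{proof}
For $s>1$ choose a Gevrey function $\phi_s\ge0$ of order $s$, supported in $[0,1]$ and equal to $\exp(-y^{-1/(s-1)})$ on $(0,1/2]$. In each of two cases we will find a bounded, even, smooth function $H$ whose Fourier transform on $(0,\infty)$ is
\begin{equation}\label{eq:H}
\ff H(1/\hbar)=\text{const}\cdot\hbar\,B(0).
\end{equation}
Suppose that $B(0)=O(\exp(-\hbar^{-1/\kappa'}))$. The bounded frequencies contribute an entire function to $H$. Fourier inversion for the others gives, for $u$ near $0$,
\begin{equation}\label{eq:Hgev}
|H^{(n)}(u)|\le C^{n+1}n!^{\kappa'} .
\end{equation}
We will contradict this.

\emph{First case: $\kappa=2s-1$.} Take $A=\phi_s(x)+\phi_s(p)$ and $f(y)=y^2$. The integral form of the Moyal product gives
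\[
B(0)=\frac2{\pi\hbar}\iint\phi_s(x)\phi_s(p)\cos(2xp/\hbar)\,dx\,dp .
\]
So \eqref{eq:H} holds for $H(u)=\int\phi_s(x)\phi_s(|u|/2x)\,dx/x$. This function is flat at $0$, so \eqref{eq:Hgev} and Taylor's formula imply $H(u)\le C\exp(-cu^{-1/(\kappa'-1)})$ for small $u>0$. But the range $\sqrt u\le x\le2\sqrt u$ alone gives $H(u)\ge c\exp(-Cu^{-1/(2s-2)})$. Hence $\kappa'\ge\kappa$.

\emph{Second case: $\kappa>2s-1$.} Then $\sigma>1$. Take $A=p+g(x)$, with $g$ from \eqref{eq:g} and $m=\jap p$, and take $f(y)=\phi_\sigma(-y)$. If $G'=g$, then $\wh A=e^{-iG/\hbar}\,\wh p\,e^{iG/\hbar}$. This gives the kernel of $f(\wh A)$, and therefore
\[
B(0)=\frac1{2\pi\hbar}\int\Big(\int\phi_\sigma(y)\,e^{-i(\Sigma(\tau)+\tau y)/\hbar}\,dy\Big)d\tau,
\qquad\Sigma(\tau)=\int_{-\tau/2}^{\tau/2}g .
\]
For $y>0$ the odd function $u=\Sigma(\tau)+\tau y$ has derivative at least $y$. Call its inverse $\tau(u,y)$. Each $u$-derivative of the inverse is bounded by a constant times a power of $1/y$. So $H(u)=\int\phi_\sigma(y)\,\partial_u\tau(u,y)\,dy$ is bounded, even and smooth. Pairing with a test function of $1/\hbar$ supported in $(0,\infty)$ and changing variables from $u$ to $\tau$ proves \eqref{eq:H}.

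Put $\tau=iX$ and $u=iw$ in the formal Taylor series. By \eqref{eq:g},
\[
yX=w+\sum_{n\ge2\text{ even}}\gamma_nX^{n+1},\qquad\gamma_n=\frac{v_n}{2^n(n+1)!}\ge8^{-n}\,n!^{s-1}.
\]
The solution $X=\sum X_n(y)w^n$ has nonnegative coefficients, and $X_1=1/y$. For even $n\geq2$ we get $X_{n+1}\ge\gamma_ny^{-n-2}$ and $X_{n+1}\ge\gamma_2y^{-3}X_{n-1}$. The second inequality gives $X_{n+1}\ge\gamma_2^{n/2}y^{-3n/2-1}$. Restricting to $y$ of size $j^{1-\sigma}$ shows that $\int\phi_\sigma y^{-j}dy\ge c^jj!^{\sigma-1}$. Thus, for even $n$,
\[
|H^{(n)}(0)|=(n+1)!\int\phi_\sigma X_{n+1}\,dy
\ge c^n\max\{n!^{s+\sigma-1},\,n!^{(3\sigma-1)/2}\}=c^nn!^\kappa .
\]
This contradicts \eqref{eq:Hgev}.
\end{proof}

\subsection{Entire data.}

\emph{The series can diverge for a trigonometric polynomial $A$ and $f(y)=e^y$.} Let $A=\cos x+\cos p$. The star product of a word $w$ in the letters $e^{\pm ix},e^{\pm ip}$ takes the value $e^{i\hbar k(w)/2}$ at the origin, where $k(w)$ is an integer bounded by the square of the length $|w|$. So, for even $E$,
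\[
|B_E(0)|=\frac1{2^EE!}\sum_w\frac{k(w)^E}{2^{|w|}|w|!}\ge\frac{l^{2E}}{2^EE!\,4^l\,(2l)!}.
\]
Here we kept only the word with $l$ letters $e^{ix}$ followed by $l$ letters $e^{ip}$. The choice $l=\lfloor E/\log E\rfloor$ gives $|B_E(0)|\ge c^EE!\,(\log E)^{-2E}$.

\emph{The symbol need not be a Borel sum.} Borel summability is known for the partition functions of certain Schr\"odinger operators \cite{Ha}, but it does not follow from analyticity in our setting. The function $g_0(x)=\sum_{k\geq0}e^{-k2^k}\cos2^kx$ is entire and periodic. For $A=g_0(x)+g_0(p)$ and $f(y)=y^2$,
\[
B(0)=2g_0(0)^2+2\sum_{k,l}e^{-k2^k-l2^l}\cos(2^{k+l-1}\hbar).
\]
This is the real part of a power series in $e^{i\hbar/2}$ with exponents $2^n$. The terms with $k=l$ show that its radius of convergence is one. By Hadamard's gap theorem and Schwarz reflection, $B(0)$ is analytic in $\hbar$ on no interval. A Borel sum would be analytic for small $\hbar>0$.

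\section{Generalization to functions of finite smoothness.}\label{sec:fin}

We keep \eqref{eq:HA} and drop \eqref{eq:Hf}. Let $I_0$ and $I_1$ be compact intervals, with $I_0$ in the interior of $I_1$, and assume that $A^{-1}(I_1)$ is compact. Let $r>0$, and let $f\in C^r(\rr)$ be supported in $I_0$. For non-integer $r$ we mean the H\"older space. Constants may now depend on $A$, $r$, the intervals, the cutoffs and the order of an expansion, but not on $f$ or $\hbar$.

\begin{thm}\label{thm:Cr}
Under these hypotheses,
\[
\Big\|B-\sum_{E<2r/3}\hbar^EB_E\Big\|_\infty\le C\,\hbar^{\min(2r/3,\;r-N)}\,\|f\|_{C^r}.
\]
\end{thm}

For the second statement, let
\[
W_K(t,z)=\sum_{\substack{\text{connected graphs }\Gamma\\0<E<K}}\Big(\frac{i\hbar}2\Big)^E\frac{c_\Gamma}{S_\Gamma}\,\lambda_\Gamma(A)(z)\,\frac{(it)^V}{V!}.
\]

\begin{thm}\label{thm:conn}
There is $T>0$ with the following property. If $\theta\in C_c^\infty(-T,T)$ equals $1$ near $0$ and $K\ge2r$ is an integer, then uniformly for $z\in A^{-1}(I_0)$,
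\[
\Big|B(z)-\frac1{2\pi}\int\theta(\hbar t)\,e^{itA(z)+W_K(t,z)}\,\ff f(t)\,dt\Big|\le C\,\hbar^{r-N}\|f\|_{C^r}.
\]
\end{thm}

Suppose, for instance, that $f$ depends on $\hbar$ and $|f^{(k)}|\le C_k\hbar^{-\delta k}$ for all $k$. Theorem \ref{thm:Cr} with $r=3K/2$ gives $B-B^{(K)}=O(\hbar^{K(1-3\delta/2)})$ for even $K\ge2N$. The error in Theorem \ref{thm:conn} is $O(\hbar^{r(1-\delta)-N})$, and $r$ is arbitrary.

\subsection{The symbol of the propagator.}

Let $\chi$ be smooth and supported in the interior of $I_1$. We use two standard facts (\cite[Ch.~9 and 10]{DS}, \cite{Ro}). First, the trace norm of $\chi(\wh A)$ is $O(\hbar^{-N})$. Second, for small $|\tau|$, the operator $e^{i\tau\wh A/\hbar}\chi(\wh A)$ agrees up to $O(\hbar^\infty)$ in trace norm with an operator whose kernel is
\[
(2\pi\hbar)^{-N}\int e^{i(\varphi(\tau,x,\eta)-x'\cdot\eta)/\hbar}\,\alpha(\tau,x,x',\eta;\hbar)\,d\eta .
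\]
Here $\partial_\tau\varphi=A(x,\partial_x\varphi)$ and $\varphi(0,x,\eta)=x\cdot\eta$. The amplitude $\alpha\sim\sum\hbar^j\alpha_j$ is smooth, with support in a fixed compact set. The next lemma is a form of the known WKB description of the symbol (compare \cite{Be,OM,HZ}).

\begin{lem}\label{lem:prop}
There are $T>0$ and smooth, compactly supported functions $\psi,u_0,u_1,\dots$ on $[-T,T]\times T^*\rr^N$, with $\psi$ real, such that the following holds for each $J$. Uniformly in $z$ and in $|t|\le T/\hbar$, the symbol of $e^{it\wh A}\chi(\wh A)$ is $e^{itA(z)}U(t,z)+O(\hbar^J)$, where
\begin{equation}\label{eq:U}
U(t,z)=e^{i\hbar^2t^3\psi(\hbar t,z)}\sum_{j<J}\hbar^ju_j(\hbar t,z).
\end{equation}
\end{lem}

\begin{proof}
By \eqref{eq:refl}, errors in trace norm are also errors in the supremum norm of the symbol. The symbol of the above kernel is $(2\pi\hbar)^{-N}\iint e^{i\Phi/\hbar}\alpha\,dw\,d\eta$, where
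\[
\Phi=\varphi(\tau,x+w/2,\eta)-(x-w/2)\cdot\eta-w\cdot p .
\]
On the support of the amplitude, $x$, $w$ and $\eta$ are bounded. For large $|p|$, integration by parts in $w$ gives $O(\hbar^\infty)$. For bounded $p$, the equation for $\varphi$ gives
\[
\Phi=w\cdot(\eta-p)+\Big(\tau A+\frac{\tau^2}2A_x\cdot A_p\Big)(x+w/2,\eta)+O(\tau^3).
\]
For small $\tau$ there is a unique critical point. It is nondegenerate, with $w=-\tau A_p+O(\tau^2)$ and $\eta-p=-\tau A_x/2+O(\tau^2)$. The critical value is
\[
\tau A(z)+\tau^2\big(\tfrac12-\tfrac12-\tfrac12+\tfrac12\big)A_x\cdot A_p+O(\tau^3)=\tau A(z)+\tau^3\psi(\tau,z)
\]
with $\psi$ smooth. Now apply stationary phase, cut off $\psi$ outside the common support of the amplitudes, and put $\tau=\hbar t$.
\end{proof}

Expand \eqref{eq:U} in powers of $\hbar$ at fixed $t$, as $U\sim\sum\hbar^Eq_E(t,z)$. Each $q_E$ is a polynomial in $t$ of degree at most $3E/2$, with bounded coefficients. Theorem \ref{thm:main}(ii), applied to $e^{ity}\chi(y)$, shows that $e^{itA}q_E=B_E[e^{ity}\chi]$ for $E<J$. Write $D=-i\,d/dy$ and treat $z$ as a parameter. A differential operator is determined by its values on exponentials, so
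\begin{equation}\label{eq:q}
B_E[\chi f](z)=\big(q_E(D,z)f\big)(A(z)).
\end{equation}

For the rest of this section, $\chi=1$ near $I_0$, $\|f\|_{C^r}=1$, and $\theta$ is a cutoff as in Theorem \ref{thm:conn}. We take $J$ larger than $r+1$ and than all orders of expansion that occur. Split
\[
f=\chi\,\theta(\hbar D)f+\chi\,(1-\theta(\hbar D))f .
\]
Since $\|(1-\theta(\hbar D))f\|_\infty\le C\hbar^r$, the second part gives an operator of trace norm $O(\hbar^{r-N})$. For the first part we use Fourier inversion and Lemma \ref{lem:prop}, with an error $O(\hbar^{J-1})$. By \eqref{eq:refl},
\begin{equation}\label{eq:mult}
B(z)=\big(\theta(\hbar D)\,U(D,z)f\big)(A(z))+O(\hbar^{r-N}).
\end{equation}

\subsection{Truncation of the sum over all graphs.}

\begin{proof}[Proof of Theorem \ref{thm:Cr}]
Take a Littlewood--Paley decomposition $f=\sum f_\lambda$ over $\lambda=1,2,4,\dots$, with $\ff f_\lambda$ supported where $\jap t$ is comparable to $\lambda$. The partial sums are bounded in $C^r$. Since $f$ is supported in $I_0$, we have $\|f_\lambda\|_\infty+\|f_\lambda\|_2\le C\lambda^{-r}$.

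Suppose that a multiplier $q$ satisfies $|q|\le Q$ and $\lambda|q'|\le QQ'$, with $Q'\ge1$, on a slightly larger dyadic region. Cutting off to that region and using $\|\ff^{-1}q\|_1\le C\|q\|_2^{1/2}\|q'\|_2^{1/2}$, we get
\begin{equation}\label{eq:bern}
\|q(D)f_\lambda\|_\infty\le CQ\sqrt{Q'}\,\lambda^{-r}.
\end{equation}

\emph{Frequencies $\lambda\le\hbar^{-2/3}$.} Here $\theta(\hbar t)=1$ for small $\hbar$. In the variables $\varepsilon=\hbar\lambda^{3/2}\le1$ and $t'=t/\lambda$, all derivatives of \eqref{eq:U} are bounded uniformly in $\lambda$ and $z$. Let $K$ be the least integer greater than $2r/3$. Taylor's formula in $\varepsilon$ lets us apply \eqref{eq:bern} to $U-\sum_{E<K}\hbar^Eq_E$, with $Q=C\varepsilon^K$ and $Q'=1$. The total contribution is at most
\[
C\sum_{\lambda\le\hbar^{-2/3}}\hbar^K\lambda^{3K/2-r}\le C\hbar^{2r/3}.
\]
If $2r/3$ is an integer, we have included an extra term $E=2r/3$. It involves at most $r$ derivatives of a partial sum, so it is itself $O(\hbar^{2r/3})$.

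\emph{Frequencies $\lambda>\hbar^{-2/3}$.} Each term with $E<2r/3$ contributes at most $C\sum\hbar^E\lambda^{3E/2-r}\le C\hbar^{2r/3}$. The multiplier $\theta(\hbar t)U$ vanishes unless $\lambda\le C/\hbar$, and \eqref{eq:bern} applies to it with $Q=C$ and $Q'=\hbar^2\lambda^3$. It contributes at most
\[
C\sum_{\hbar^{-2/3}<\lambda\le C/\hbar}\hbar\,\lambda^{3/2-r}.
\]
This is $O(\hbar^{2r/3})$ if $r>3/2$. Otherwise it is $O(\hbar^{r-1/2}|\log\hbar|)=O(\hbar^{r-N})$. Together with \eqref{eq:q} and \eqref{eq:mult}, these bounds prove the theorem.
\end{proof}

\subsection{Truncation of the sum over connected graphs.}

\begin{proof}[Proof of Theorem \ref{thm:conn}]
Let $z\in A^{-1}(I_0)$, so that $\chi=1$ near $A(z)$ and $u_0(0,z)=1$. After decreasing $T$ and $\hbar_0$, the sum in \eqref{eq:U} stays within $1/2$ of $1$. Therefore
\[
\log U=it\cdot(\hbar t)^2\psi(\hbar t,z)+\ell(\hbar t,\hbar,z),
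\]
where $\ell$ has bounded derivatives. By \eqref{eq:q} and the formal exponential formula of \cite[\S4.4]{GS}, $W_K$ is the Taylor polynomial of $\log U$ in $\hbar$ of order less than $K$. Hence $|\log U-W_K|\le C\hbar^K\jap t^{K+1}$ for $|t|\le T/\hbar$.

The real parts of $\log U$ and $W_K$ come only from $\ell$ and its Taylor polynomial, so they are bounded. Using $\min(1,x)\le x^{r/(K+1)}$ and $r/(K+1)\le1/2$, we find
\[
|U-e^{W_K}|\le C\min\big(1,\hbar^K\jap t^{K+1}\big)\le C\hbar^{r-1/2}\jap t^r .
\]
By Cauchy--Schwarz and the bound on $\|f_\lambda\|_2$,
\[
\int_{|t|\le T/\hbar}\jap t^r|\ff f|\,dt\le C\sum_{\lambda\le C/\hbar}\lambda^{1/2}\le C\hbar^{-1/2}.
\]
So replacing $U$ by $e^{W_K}$ in \eqref{eq:mult} costs $O(\hbar^{r-1})=O(\hbar^{r-N})$.
\end{proof}

\section{The case of the harmonic oscillator.}\label{sec:quad}

We show that the exponents of \S\ref{sec:fin} are optimal for every $r$ and $N$. Let $A=|z|^2/2$, $I_0=[0,4]$ and $I_1=[-1,5]$. Take $\chi_0\in C_c^\infty(2,4)$, nonnegative and equal to $1$ near $3$.

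\emph{The exponent $2r/3$.} Fix $z$ with $A(z)=3$ and apply Lemma \ref{lem:prop} to $\chi_0$. The path with two edges contributes $-|z|^2f'''(A)/24$ to $B_2$. Comparing the coefficients of $t^3$ in $q_2$ gives $\psi(0,z)=|z|^2/24=1/4$.

For $\gamma>0$ put $t=(4\gamma)^{1/3}\hbar^{-2/3}$ and $f(y)=t^{-r}e^{it(y-3)}\chi_0(y)$. These functions are bounded in $C^r$. By \eqref{eq:U}, as $\hbar\to0$,
\[
t^rB(z)\to e^{i\gamma},\qquad t^r\hbar^{2l}B_{2l}(z)\to\frac{(i\gamma)^l}{l!}.
\]
Choose $\gamma$ with $e^{i\gamma}\ne\sum_{l<r/3}(i\gamma)^l/l!$. The error in Theorem \ref{thm:Cr} is then at least $c\hbar^{2r/3}$. We also see that all even terms of \eqref{eq:GS} have the same order in $\hbar$ when $\delta=2/3$.

\emph{The exponent $r-N$.} The functions $f(y)=\hbar^r\chi_0(y)\cos\pi(y/\hbar-N/2)$ are bounded in $C^r$. The eigenspace with eigenvalue $\hbar(n+N/2)$ has parity $(-1)^n$, so $f(\wh A)=\hbar^r\chi_0(\wh A)\Pi_0$. By \eqref{eq:refl},
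\[
B(0)=2^N\hbar^r\trace\chi_0(\wh A)\ge c\,\hbar^{r-N},
\]
whereas all $B_E(0)$ vanish. This completes the proof that Theorem \ref{thm:Cr} is optimal. By the uniform boundedness principle, any larger exponent also fails for some $f$ independent of $\hbar$.

Finally, let $A'\le1$ be a smooth symbol which equals $A$ near $0$ and equals $-2$ outside a ball. It satisfies the hypotheses of \S\ref{sec:fin}, and $f(\wh{A'})=0$ for small $\hbar$. Any approximation to $B(0)$ that depends only on $\hbar$, on $f$ and on the germ of the symbol at $0$ must therefore have an error of at least $c\hbar^{r-N}/2$ for $A$ or for $A'$. Thus Theorem \ref{thm:conn} is optimal among all local formulas.

\appendix

\section{A lemma on almost analytic extensions.}\label{sec:app}

\begin{proof}[Proof of Lemma \ref{lem:ext}]
There is a smooth cutoff, supported in $I$ and equal to $1$ near $I'$, whose derivatives of order $k\le n+1$ are bounded by $(Cn)^k\le C^ke^nk!$ \cite[Theorem 1.4.2]{Ho}. It can be taken locally constant outside a fixed bounded set. After multiplying $f$ by it, we have on all of $\rr$
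\[
|f^{(k)}(\xi)|\le C^nk!\,b_k\jap\xi^{-k-\mu}\quad\text{for }k\le n+1 .
\]
Write $\zeta=\xi+i\eta$, $u=|\eta|/\jap\xi$ and $\beta_k=b_k/b_{k-1}$, so that $1\le\beta_1\le\beta_2\le\cdots$. Fix a smooth $\vartheta$ supported in $[-2,2]$ and equal to $1$ on $[-1,1]$. Put $\vartheta_k=\vartheta(\beta_{k+1}\eta/\jap\xi)$ for $k\le n$, and $\vartheta_{n+1}=0$. Define
\[
\tilde f(\zeta)=\sum_{k=0}^nf^{(k)}(\xi)\frac{(i\eta)^k}{k!}\,\vartheta_k .
\]
On its support $u\le2$, so $\jap\zeta\le\sqrt5\jap\xi$ and $u\le\sqrt5/\rho$. In particular $\tilde f$ tends to zero at infinity. We have
\[
2\dbar\tilde f=\sum_{k=0}^n\frac{(i\eta)^k}{k!}\Big(f^{(k+1)}(\xi)(\vartheta_k-\vartheta_{k+1})+2f^{(k)}(\xi)\,\dbar\vartheta_k\Big).
\]
Since $|\dbar\vartheta_k|\le C\beta_{k+1}/\jap\xi$, the $k$-th term is at most $C^nb_{k+1}u^k\jap\xi^{-1-\mu}$. It vanishes unless $\beta_{k+1}u\le2$ and, when $k<n$, also $\beta_{k+2}u\ge1$. On that set $\beta_lu\le2$ for $l\le k+1$ and $\beta_lu\ge1$ for $k+2\le l\le n+1$. Hence $b_{k+1}u^k\le2^nb_{j+1}u^j$ for every $0\le j\le n$. Summing over $k$ proves the lemma.
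\end{proof}

\end{document}
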